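\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\bar{\mathbf 1}}
\newcommand{\fb}{_{\mathrm F}}
\newcommand{\ti}{_{2,\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{^{(k)}}

\title{From Stable Starts to Linear Expansions: A Short Proof for Gradient Descent in Generalized Latent Factor Models with Missingness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{HG} fit an exponential-family latent factor model to a partially observed matrix by a double SVD, a unilateral refinement and gradient descent. Their main theorem says that the error of the output is linear in the noise, row by row, up to a negligible remainder. We give a short, self-contained proof of this theorem, for the same algorithm and with no additional hypothesis. One notion of leave-one-out stability is carried through all three stages. The spectral stage is stable by a recursion over the threshold, which needs no spectral gap. Gradient descent is stable because the loss is almost convex and the total running time is logarithmic, so the iterates need not be realigned along the way and no auxiliary penalized sequence is required. The only probabilistic tool is the matrix Bernstein inequality. The argument also improves the stated remainder by a factor $(\log d)^{5/2}$, where $d$ is the larger dimension.
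\end{abstract}

\section{Introduction}

Generalized latent factor models explain a large matrix of binary, count or continuous responses by a few unobserved traits of its rows and columns. Often most entries are missing, and the model is fitted by gradient descent on a nonconvex likelihood. A confidence statement must then be a statement about the output of that algorithm.

To fix the problem, let $R\in\R^{n\times p}$ have independent entries, where $R_{ij}$ has density $x\mapsto\exp\{xM^*_{ij}-\Psi(M^*_{ij})\}$ with respect to a base measure, and
\[
M^*=\mathbf 1_n\zeta^{*\top}+X^*Y^{*\top},\qquad \zeta^*\in\R^p,\quad X^*\in\R^{n\times r},\quad Y^*\in\R^{p\times r}.
\]
Each entry is observed with probability $\pi$. The central result of \citet[Theorem~2]{HG} expands every row of the error of a three-stage estimator as an explicit linear form in the noise. It allows $\pi$ to be within logarithmic factors of $1/n$, and their inferential results rest on it. Its proof occupies three long appendices. The purpose of this paper is to replace that proof by a short one.

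\subsection{Local Landscape and Leave-One-Out Stability}

To control a single row, one reruns the algorithm with that row of the data replaced by its mean, and shows that the two runs stay close. Closeness is usually derived from contraction. But the likelihood is constant under $(X,Y)\mapsto(XT,YT^{-\top})$, so nothing contracts in these directions. Huang and Gu therefore realign the iterates at every step and compare with a loss that carries a balancing penalty, in an induction with six hypotheses.
\begin{quote}\emph{Question 1: Do the two runs have to contract toward each other at all?}\end{quote}

The comparison must begin at the spectral stage, where the mean of $R$ has neither low rank nor prescribed spectral gaps. Huang and Gu cut its spectrum into separated groups and invoke the entrywise eigenspace theory of \citet{Lei}.
\begin{quote}\emph{Question 2: Can the spectral stage be shown to be stable without locating a gap?}\end{quote}

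\subsection{Linear Approximations at a Stationary Point}

An expansion requires that the final gradient be small, and that the error of one factor have little effect on a row of the other. For the first point, Huang and Gu analyze a second gradient sequence, with its own leave-one-out copies and its own induction. For the second, they use the pseudoinverse of a random singular Hessian and rerun the pipeline on resampled masks.
\begin{quote}\emph{Question 3: Can the expansion be obtained from the original leave-one-out runs alone?}\end{quote}

\subsection{Main Contributions}
\begin{enumerate}
\item Contraction is unnecessary (\emph{Question 1}). In natural units, the Hessian is bounded below by $-o(1/\log d)$ and the step sizes sum to $O(\log d)$, where $d=n\vee p$. Perturbations are therefore amplified by a factor $1+o(1)$. The gradient itself does decay geometrically, because it is almost orthogonal to the flat directions.
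\item No gap is needed (\emph{Question 2}). Soft thresholding ignores a small perturbation of the part of a matrix lying well below the threshold. Stability at one threshold thus improves to better stability at a slightly larger one, and $\log d$ repetitions suffice.
\item The original runs are enough (\emph{Question 3}). After the last step we remove the invariance by an explicit linear change of variables. The expansion then follows from one Taylor expansion and the inversion of a deterministic positive definite matrix.
\end{enumerate}
The proof uses no result of \citet{HG}.

\paragraph{Paper organization.} Section~\ref{sec:gd} states the theorem and the two propositions on the gradient stage. Section~\ref{sec:start} treats the warm start. Sections~\ref{sec:lit} and~\ref{sec:disc} discuss earlier work and scope. The appendices contain all proofs.

\section{Warm-Started Gradient Descent and Its Linear Approximation}\label{sec:gd}

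We describe the last stage first and return to the warm start in Section~\ref{sec:start}.

\subsection{Notation}
Put $d=n\vee p$, $\rho=d/(n\wedge p)$ and $\ell=\log d$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|\fb$ the Frobenius norm. For a vector or a tuple of matrices, $\|\cdot\|_2$ is the Euclidean norm of all entries and $\|\cdot\|\ti$ the largest Euclidean norm of a row. The Hadamard product is $\circ$, the binary observation mask is $\Omega$, and $\one=\mathbf 1_n/\sqrt n$. Let $\psi=\Psi'$ and $E=R-\psi(M^*)$. The nonzero singular values of $X^*Y^{*\top}$ are $\sigma_1^*\ge\dots\ge\sigma_r^*$, and we write $s=\sigma_r^*$ and $\kappa=\sigma_1^*/s$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the constants in the assumptions and the tuning. We take $d$ large, since otherwise the probability bounds are vacuous.

\subsection{Model Assumptions}

We assume that the left and right singular matrices of $X^*Y^{*\top}$ have squared row norms at most $\mu r/n$ and $\mu r/p$, and that $\|\zeta^*-\zeta_0\mathbf 1_p\|_\infty\le\sqrt{\mu rs/(np)}$ for a reference level $\zeta_0$. Let $\mathcal D$ be the closed interval with center $\zeta_0$ and radius $c_{\mathcal D}\mu r\sigma_1^*/\sqrt{np}$, where $c_{\mathcal D}$ is a sufficiently large constant.

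\begin{assumption}[Sampling and noise]\label{as:1}
The $\Omega_{ij}$ are independent Bernoulli($\pi$) variables, independent of $R$, and $\operatorname{Var}(R_{ij})\le\sigma^2$. For a constant $c>1$ and some $B\ge\max_{\mathcal D}|\psi|$, we have $\max_{ij}|R_{ij}|\le B$ with probability $1-O(d^{-c-10})$.
\end{assumption}

\begin{assumption}[Link]\label{as:2}
On $\mathcal D$ we have $\underline c_\psi\le\psi'\le\sigma^2$ and $|\psi^{(q)}|\le\sigma^2q!L_\psi^{q-1}$ for all $q\ge1$. Put $\kappa_\psi=\sigma^2/\underline c_\psi$ and $\bar\sigma=\sigma\vee\max_{\mathcal D}|\psi|$.
\end{assumption}

\begin{assumption}[Signal]\label{as:3}
The quantities $r,\rho,\kappa,\kappa_\psi$ and $L_\psi\mu s/d$ are $O(1)$. Moreover, $s\gtrsim1$ and
\[
\nu:=\frac{\bar\sigma}{\sigma^2s}\sqrt{\frac d\pi}\lesssim\mu^{-5/2}\ell^{-5r/2-3},\qquad B\sqrt\ell\lesssim\sigma\sqrt{\pi d}.
\]
\end{assumption}

\begin{assumption}[Identifiability]\label{as:4}
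$\mathbf 1_n\T X^*=0$ and $X^{*\top}X^*=\omega Y^{*\top}Y^*$ for a given $\omega>0$.
\end{assumption}

\begin{remark}
These conditions are implied by Assumptions~1--4 of \citet{HG}. In particular, $L_\psi\mu s/d=O(1)$ is their condition $\xi=O(\ell^{r/2})$ with the definition of $\xi$ written out.
\end{remark}

\subsection{Gradient Descent and the Main Theorem}

The objective is
\begin{equation}\label{eq:loss}
\sum_{i,j}\Omega_{ij}\{\Psi(M_{ij})-R_{ij}M_{ij}\}+\frac{c_\perp\pi s}{n\sqrt\omega}\|\mathbf 1_n\T X\|_2^2,\qquad M=\mathbf 1_n\zeta\T+XY\T.
\end{equation}
If a matrix has top-$r$ SVD $PDQ\T$, we call $(\omega^{1/4}PD^{1/2},\omega^{-1/4}QD^{1/2})$ its \emph{balanced factors}.

\paragraph{Stage 3.} Let $(\hat\zeta,\hat X,\hat Y)$ be the output of Stage~2 below. Start from $\hat\zeta$ and the balanced factors of $(I-\one\one\T)\hat X\hat Y\T$. Run $t_0$ gradient steps on \eqref{eq:loss}, with step sizes $\eta s/n$, $\eta\sqrt\omega$ and $\eta/\sqrt\omega$ for $\zeta$, $X$ and $Y$. Here
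\[
\eta=\frac1{8c_\perp\pi\sigma_1^*},\qquad t_0=\Big\lfloor\frac{c_t\ell}{\underline c_\psi\pi s\eta}\Big\rfloor,
\]
and $c_t$ is a sufficiently large constant.

\medskip
Let the orthogonal matrix $O$ minimize $\omega^{-1/2}\|X^{t_0}O-X^*\|\fb^2+\omega^{1/2}\|Y^{t_0}O-Y^*\|\fb^2$. The scaled error is
\[
\mathsf{Err}=\big(\omega^{-1/4}(X^{t_0}O-X^*),\ \sqrt{n/s}\,(\zeta^{t_0}-\zeta^*),\ \omega^{1/4}(Y^{t_0}O-Y^*)\big).
\]
Put $X^{\rm app}=(\sqrt{s/n}\,\mathbf 1_n,X^*)$. Writing rows as column vectors, define
\begin{align*}
\Lambda^X_i&=\Big(\sum_j\Omega_{ij}\psi'(M^*_{ij})Y_j^*Y_j^{*\top}\Big)^{-1}\sum_j\Omega_{ij}E_{ij}Y_j^*,\\
\begin{pmatrix}\Lambda^\zeta_j\\ \Lambda^Y_j\end{pmatrix}&=\Big(\sum_i\Omega_{ij}\psi'(M^*_{ij})X_i^{\rm app}X_i^{{\rm app}\top}\Big)^{-1}\sum_i\Omega_{ij}E_{ij}X_i^{\rm app}.
\end{align*}
The linear term is $\mathsf{Lin}=(\omega^{-1/4}\Lambda^X,\Lambda^\zeta,\omega^{1/4}\Lambda^Y)$.

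\begin{theorem}[Linear approximation with explicit remainder]\label{thm:main}
Suppose that Assumptions~\ref{as:1}--\ref{as:4} hold and that $\sigma^2\le c_\perp\lesssim\sigma^2d^{10}$. Put
\[
\mathcal R=\mu^2\nu\ell+\mu\ell^{5r/2}\sigma\bar\sigma/c_\perp .
\]
With probability $1-O(d^{-c})$, the output of the three stages satisfies
\[
\|\mathsf{Err}-\mathsf{Lin}\|\ti\lesssim\frac{\mathcal R}{\sigma\sqrt{\pi\sigma_1^*}},\qquad
\|\mathsf{Lin}\|\ti\lesssim\frac{\sqrt{\mu\ell}}{\sigma\sqrt{\pi\sigma_1^*}},\qquad
\|\mathsf{Err}\|_2\lesssim\frac{\sqrt d\,(\sqrt\ell+\mathcal R)}{\sigma\sqrt{\pi\sigma_1^*}}.
\]
\end{theorem}

\begin{corollary}[The theorem of Huang and Gu]\label{cor:HG}
If in addition $c_\perp\gtrsim\sigma^2\mu^{9/4}\ell^{5r/4+3}\sqrt{\bar\sigma\sigma_1^*}\,(\pi/d)^{1/4}$, then with probability $1-O(d^{-c})$,
\[
\|\mathsf{Err}-\mathsf{Lin}\|\ti\lesssim\frac1{\sigma\sqrt{\pi\sigma_1^*}\,\ell^{9/2}},\qquad
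\|\mathsf{Err}\|\ti\lesssim\frac{\sigma\sqrt{\mu\ell}}{\underline c_\psi\sqrt{\pi\sigma_r^*}},\qquad
\|\mathsf{Err}\|_2\lesssim\frac{\sigma\sqrt{d\ell}}{\underline c_\psi\sqrt{\pi\sigma_r^*}}.
\]
\end{corollary}

\begin{remark}
Theorem~2 of \citet{HG} asserts the first two bounds, with $\ell^2$ in place of $\ell^{9/2}$. Every hypothesis of the corollary follows from theirs. The third bound is the rate in their Theorem~1.
\end{remark}

\subsection{Proof Architecture}\label{sec:arch}

\subsubsection{Natural units}
From here on, except in the descriptions of Stages~1 and~2, we use the variables
\[
X\leftarrow\omega^{-1/4}X/\sqrt s,\qquad Y\leftarrow\omega^{1/4}Y/\sqrt s,\qquad z=\sqrt n\,(\zeta-\zeta_0\mathbf 1_p)/s.
\]
Put $U=(\one,X)$, $V=(z,Y)$, $\theta=(X,V)$ and $m(\theta)=UV\T$, so that $M_{ij}=\zeta_0+s\,m_{ij}$. Rows are denoted by $x_i,u_i,y_j,v_j$, and a star marks true values. Define
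\[
\phi(x)=\frac{\psi(\zeta_0+sx)}{\sigma^2s},\quad \Phi^*=\phi(m^*),\quad W=\frac\Omega\pi,\quad Z=\frac{\Omega\circ E}{\pi\sigma^2s},\quad A=W\circ\Phi^*+Z=\frac{\Omega\circ R}{\pi\sigma^2s}.
\]
Up to an additive constant, \eqref{eq:loss} divided by $\sigma^2\pi s^2$ is
\[
L(\theta)=f(\theta)+\gamma\|\one\T X\|_2^2,\qquad f(\theta)=\sum_{i,j}\Big(W_{ij}\int_0^{m_{ij}}\phi-A_{ij}m_{ij}\Big),\qquad\gamma=\frac{c_\perp}{\sigma^2}\ge1.
\]
The updates of Stage~3 become $\theta\leftarrow\theta-h\nabla L(\theta)$, where $h=1/(8\kappa\gamma)$ and $c_t\ell-1\le ht_0\lesssim\ell$. Besides $\nu$, we use three scales:
\[
a=\sqrt{\mu/d},\qquad \nu_0=\nu\sigma/\bar\sigma,\qquad \eps=\nu^{1/2}\mu^{1/4}\ell^{5r/4}.
\]
They are the size of a row, the level of the response noise, and the error of the spectral stage.

\subsubsection{Stable families}
A \emph{line} is a row or a column of the data matrix. Lines index the rows of $\theta$: we put $\theta_k=x_i$ if $k$ is row $i$, and $\theta_k=v_j$ if $k$ is column $j$. \emph{Data set $k$} is obtained by setting $W_{ij}=1$ and $Z_{ij}=0$ on line $k$. It is independent of the observations on that line. Data set $0$ is the actual one. A superscript $(k)$ refers to data set $k$, and ``all $k$'' includes $k=0$. Let $K_0$ be the constant fixed in Appendix~\ref{app:scales}.

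\begin{definition}
A family $(\theta\kk)_k$, with $\theta\kk$ a function of data set $k$, is \emph{$K$-stable} if, for all $k$,
\[
\|\theta\kk-\theta^*\|_2\le K\eps,\qquad \|\theta\kk\|\ti\le K_0a,\qquad \|\theta\kk-\theta^{(0)}\|_2\le K\eps a.
\]
It is \emph{stable} if this holds with $K=O(1)$.
\end{definition}

Stage~1 produces a stable family, and the later stages preserve stability. Each proposition below means that, outside an event of probability $O(d^{-c})$, its hypotheses imply its conclusions. The assumptions of Theorem~\ref{thm:main} are in force. We write $\operatorname{imb}(\theta)=\|X\T X-Y\T Y\|\fb$.

\begin{proposition}[Gradient descent]\label{prop:gd}
Start gradient descent on each $L\kk$ from a stable family whose members satisfy $\one\T X=0$ and $\operatorname{imb}=0$. Then the iterates $\theta\kk$ at time $t_0$ form a stable family, $\operatorname{imb}(\theta^{(0)})\lesssim\eps^2/\gamma$, and
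\begin{equation}\label{eq:stat}
\|\nabla f\kk(\theta\kk)\|_2+\|\one\T X\kk\|_2\lesssim d^{-2}\quad\text{for all }k.
\end{equation}
\end{proposition}

Let $S=-\nabla f(\theta^*)$, and let $H_k$ be the diagonal block of $\nabla^2f(\theta^*)$ belonging to line $k$.

\begin{proposition}[Linearization]\label{prop:lin}
Let a stable family satisfy \eqref{eq:stat}, and write $\theta^{(0)}=(X,z,Y)$. Let $\theta^O=(XO,z,YO)$ be closest to $\theta^*$ among orthogonal $O$. Put $\beta=\mu^{3/2}\nu\nu_0\ell$. Then $\|\theta^O-\theta^*\|_2\lesssim\nu_0\sqrt\ell+\operatorname{imb}(\theta^{(0)})$, and for every line $k$,
\[
\|\theta^O_k-\theta_k^*-H_k^{-1}S_k\|_2\lesssim a\{\beta+\operatorname{imb}(\theta^{(0)})\},\qquad \|H_k^{-1}S_k\|_2\lesssim a\nu_0\sqrt\ell.
\]
\end{proposition}

\section{Stability of the Warm Start}\label{sec:start}

\subsection{First Step: Double SVD}

\paragraph{Stage 1.} Soft-threshold the singular values of $\Omega\circ R$ at a level
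\[
\lambda^{\rm sp}\asymp\sigma\sqrt{\bar\sigma\sigma_1^*}\,\pi^{3/4}d^{1/4}\mu^{1/4}\ell^{3r/4}.
\]
Divide by $\pi$, clip the entries to $\psi(\mathcal D)$, and apply $\psi^{-1}$ entrywise to get $\hat M$. Take $\hat M\T\mathbf 1_n/n$ as the intercept, together with the balanced factors of $(I-\one\one\T)\hat M$. Finally \emph{trim}, that is, project onto the set where
\[
|\zeta_j-\zeta_0|\le c_\iota\sqrt{\frac{\mu\sigma_1^*s}{np}},\qquad \|X\|\ti\le c_\iota\omega^{1/4}\sqrt{\frac{\mu\sigma_1^*}n},\qquad\|Y\|\ti\le c_\iota\omega^{-1/4}\sqrt{\frac{\mu\sigma_1^*}p}.
\]
The constant $c_\iota$ is large enough for this set to contain the truth. (Huang and Gu list the trimming as the first line of their second stage.)

\medskip
Trimming, refinement and gradient descent commute with a common rotation of $X$ and $Y$, and such a rotation does not affect $\mathsf{Err}$. We may therefore assume that, on every data set, the balanced factors in Stages~1 and~3 are rotated to be closest to $(X^*,Y^*)$ in natural units.

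\begin{proposition}[Spectral initialization]\label{prop:sp}
The outputs of Stage~1 on all data sets form a stable family.
\end{proposition}

\subsection{Second Step: Unilateral Refinement}

\paragraph{Stage 2.} Minimize the negative log-likelihood over $X$, with $(\zeta,Y)$ held at the output of Stage~1. Separately, minimize it over $(\zeta,Y)$, with $X$ held at the output of Stage~1. Call the results $\hat X$ and $(\hat\zeta,\hat Y)$.

\begin{proposition}[Refinement and rebalancing]\label{prop:ur}
Stage~2, followed by the centering and balancing that open Stage~3, maps a stable family to a stable family whose members satisfy $\one\T X=0$ and $\operatorname{imb}=0$.
\end{proposition}

\section{Related Literature}\label{sec:lit}

The algorithm, the theorem, and the plan of carrying leave-one-out copies through the whole pipeline are due to \citet{HG}. We know of no other proof of the theorem. From their work we also take the use of a global linearization to control the cross term in a row equation, and the idea of a recursion for the gradient norm. The first two stages build on \citet{MMY}, \citet{ZCL} and \citet{CL}. The leave-one-out construction follows \citet{MWCC}; see also \citet{AFWZ}, and \citet{CFMY} for inference in the linear model.

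Several other ingredients are borrowed. Stability of gradient methods through almost nonexpansive steps comes from learning theory \citep{HRS,RR}. The conservation law behind balancedness appears in \citet{DHL}. The piecewise polynomial approximation of the mean matrix follows \citet{Xu}, as in \citet{HG}, and the tangent-space bound \eqref{eq:tangent} follows \citet{Recht}. Inequality \eqref{eq:lip} is classical; see, for example, \citet{Wihler}.

Alignment by invertible matrices is used to analyze unpenalized gradient descent by \citet{MLC}, \citet{Zhang} and \citet{CX}. The last paper adds a penalty that vanishes after alignment and makes the loss locally strongly convex. We use a penalty of this kind, but only at the final iterate, whereas those papers align along the whole trajectory to prove contraction. We have not seen the threshold recursion of Appendix~\ref{app:sp} elsewhere.

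\section{Conclusion and Discussion}\label{sec:disc}

The rowwise expansion needs only coarse control of the trajectory, since all sharp estimates can be made at the final, nearly stationary point. The large lower bound on $c_\perp$ has a single role: it makes the steps short enough that the accumulated imbalance is negligible.

We have proved the main theorem of \citet{HG} as it is stated there, with $r,\rho,\kappa,\kappa_\psi$ bounded. We have not treated the variant in their supplement in which these quantities grow. Their separate estimation result, Theorem~1, also allows smaller $c_\perp$; we recover its rate when $\mathcal R\lesssim\sqrt\ell$ and otherwise obtain the weaker bound in Theorem~\ref{thm:main}.

\appendix

\section{Preliminary Setups}

This appendix collects the tools shared by all stages. Appendices~\ref{app:sp}--\ref{app:gd} then follow the order of the algorithm.

\subsection{Scales}\label{app:scales}
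In natural units, $X^{*\top}X^*=Y^{*\top}Y^*=:\Sigma$ satisfies $I\preceq\Sigma\preceq\kappa I$, and $U^{*\top}U^*=\operatorname{diag}(1,\Sigma)$. By incoherence and $s\gtrsim1$, the rows of $U^*$ and $V^*$ have norm $O(a)$. The domain of $\phi$ is an interval containing $[-c_{\mathcal D}a^2,c_{\mathcal D}a^2]$. On this domain, Assumptions~\ref{as:1}--\ref{as:3} give
\begin{equation}\label{eq:phi}
\frac1{\kappa_\psi}\le\phi'\le1,\qquad|\phi^{(q)}|\le q!\Big(\frac C{a^2}\Big)^{q-1},\qquad|\phi|\le\nu\sqrt{\frac\pi d},\qquad|\phi|\le\frac B{\sigma^2s}\lesssim\frac{\pi\nu_0}{\sqrt\ell}.
\end{equation}
The first bound forces $\max|\phi|\gtrsim a^2$. Together with the last two bounds and the condition on $\nu$, this gives
\begin{equation}\label{eq:scales}
d^{-1/2}\le a\le a^2\sqrt{d/\pi}\lesssim\nu,\qquad a^2\lesssim\nu_0\le\nu,\qquad \nu\ell^{5/2}\le\eps^2\lesssim\mu^{-2}\ell^{-3}.
\end{equation}
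In particular, $a^2/\pi\lesssim\nu^2$, and $\eps\ell$ and $\eps\sqrt\mu$ are $o(1)$.

Call a constant \emph{structural} if it depends only on the bounds for $r,\rho,\kappa,1/s$ and on $c_\iota$. We take $K_0$ to be a sufficiently large structural constant, and then $c_{\mathcal D}\ge6K_0^2$. If $\|\theta\|\ti\le2K_0a$, every $m_{ij}(\theta)$ then lies in the interior of the domain of $\phi$.

\subsection{Concentration}
We use the matrix Bernstein inequality \citep[Theorem~1.6]{Tropp}. Let $N_q$ be independent centered $d_1\times d_2$ matrices with $\|N_q\|\le b_0$ and $\|\sum\mathbb EN_qN_q\T\|\vee\|\sum\mathbb EN_q\T N_q\|\le v$. Then
\[
\mathbb P\Big(\Big\|\sum_qN_q\Big\|\ge u\Big)\le(d_1+d_2)\exp\Big(-\frac{u^2}{2v+2b_0u/3}\Big).
\]

\begin{lemma}\label{lem:conc}
Let $\mathcal I$ be a fixed set of entries. Let $(T_{ij})_{\mathcal I}$ be matrices of common dimensions $O(d)$, and let $b\ge0$, all jointly independent of $(\Omega_{ij},R_{ij})_{\mathcal I}$. Suppose that
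\[
\|T_{ij}\|\le b,\qquad\Big\|\sum T_{ij}T_{ij}\T\Big\|\vee\Big\|\sum T_{ij}\T T_{ij}\Big\|\le db^2 .
\]
(The second condition follows from the first if $\mathcal I$ is a line.) Outside an event of probability $d^{-c-12}$, the bound $\max|R_{ij}|\le B$ implies
\begin{gather*}
\Big\|\sum(W_{ij}-1)T_{ij}\Big\|\lesssim\frac{\nu\sqrt\ell}{a^2}\,b,\qquad\Big\|\sum Z_{ij}T_{ij}\Big\|\lesssim\nu_0\sqrt\ell\,b,\\
\Big\|\sum(A_{ij}-\Phi^*_{ij})T_{ij}\Big\|\lesssim\nu\sqrt\ell\,b.
\end{gather*}
\end{lemma}

\begin{proof}
Condition on the $T_{ij}$ and $b$. Bernstein's inequality gives a bound $O(\sqrt{v\ell}+b_0\ell)$ with the required probability. For the first sum, $v\le db^2/\pi$ and $b_0\le b/\pi$, and we apply \eqref{eq:scales}.

For the second sum, replace $Z_{ij}$ by $Z_{ij}\mathbf 1\{|R_{ij}|\le B\}$. This variable has second moment at most $\nu_0^2/d$, and is $O(\nu_0/\sqrt\ell)$ by \eqref{eq:phi}. Its mean is $O(\nu_0d^{-5})$ by Cauchy--Schwarz, so centering changes the sum by $O(\nu_0d^{-3}b)$.

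The third sum is the second plus $\sum(W_{ij}-1)\Phi^*_{ij}T_{ij}$. For the latter, \eqref{eq:phi} gives $v\le\nu^2b^2$ and $b_0\lesssim\nu b/\sqrt\ell$.
\end{proof}

We apply the lemma $O(d(t_0+\ell))=O(d^{12})$ times. Each time, either the $T_{ij}$ are deterministic, or $\mathcal I$ is a line $k$ and they are functions of data set $k$ (taken to be zero where undefined). All these bounds therefore hold together with probability $1-O(d^{-c})$, and we work on that event.

Let $J_\theta\Delta=\Delta_XY\T+U\Delta_V\T$ be the derivative of $m$, and put $J=J_{\theta^*}$. Then $\|J\|^2\le2\kappa$. Also $\|\nabla m_{ij}(\theta)\|_2\lesssim a$ whenever $\|\theta\|\ti\lesssim a$. Taking the $T_{ij}$ to be matrix units gives, for all $k$,
\begin{equation}\label{eq:op}
a^2\|W\kk-\mathbf 1_n\mathbf 1_p\T\|+\|A\kk-\Phi^*\|\lesssim\nu\sqrt\ell,\qquad\|Z\kk\|\lesssim\nu_0\sqrt\ell.
\end{equation}
Taking $T_{ij}=1$ shows that every line of $W$ has sum $O(d)$. Finally, take $T_{ij}=\nabla m_{ij}\nabla m_{ij}\T$ at $\theta^*$. Since $\sum T_{ij}^2\preceq Ca^2J\T J$ and $a^2\le da^4$, we may use $b\asymp a^2$. Hence, for all $k$ and $\Delta$,
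\begin{equation}\label{eq:tangent}
\sum W_{ij}\kk(J\Delta)_{ij}^2=\|J\Delta\|\fb^2+O(\nu\sqrt\ell)\|\Delta\|_2^2 .
\end{equation}

\subsection{Local Geometry}
We will use the elementary inequality
\begin{equation}\label{eq:gauge}
\|\Delta\|_2\lesssim\|J\Delta\|\fb+\|U^{*\top}\Delta_X\|\fb .
\end{equation}
Indeed, if $U^{*\top}\Delta_X=0$, the two terms of $J\Delta$ are orthogonal, so $\|J\Delta\|\fb\ge\|\Delta\|_2$. In general, first remove from $\Delta_X$ its projection onto the columns of $U^*$, whose norm is at most $\|U^{*\top}\Delta_X\|\fb$.

Call $\theta$ \emph{$K$-regular} if $\|\theta-\theta^*\|_2\le K\eps$, $\|\theta\|\ti\le2K_0a$, and
\begin{equation}\label{eq:local}
\max_i\sum_jW_{ij}\|y_j-y_j^*\|_2^2\ \vee\ \max_j\sum_iW_{ij}\|x_i-x_i^*\|_2^2\le K^2\mu\eps^2 .
\end{equation}
\emph{Regular} means $K$-regular with $K=O(1)$. The $K$-regular points form a convex set containing $\theta^*$. Combining the $X$ of one regular point with the $V$ of another gives a regular point. Since lines of $W$ have sum $O(d)$, condition \eqref{eq:local} survives, with a larger $K$, when every row moves by $O(\eps a)$.

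\begin{lemma}\label{lem:reg}
Every member of a stable family is regular.
\end{lemma}
\begin{proof}
Let $k'$ be row $i$. By Lemma~\ref{lem:conc} with $b\asymp a^2$,
\[
\sum_jW_{ij}\|y_j^{(k')}-y_j^*\|_2^2\lesssim\eps^2+\nu\sqrt\ell\lesssim\eps^2.
\]
For any $k$, we have $\sum_jW_{ij}\|y_j\kk-y_j^{(k')}\|_2^2\lesssim\eps^2a^2/\pi\lesssim\eps^2$. Columns are treated in the same way.
\end{proof}

Define the residual matrix $G\kk(\theta)=W\kk\circ\{\phi(m(\theta))-\Phi^*\}-Z\kk$. Then
\begin{equation}\label{eq:grad}
\nabla_Xf\kk=G\kk Y,\qquad\nabla_Vf\kk=G^{(k)\top}U.
\end{equation}

\begin{lemma}\label{lem:geo}
For all $k$, all regular $\theta$ and all $\Delta$:
\begin{enumerate}
\item[(a)] $\sum W_{ij}\kk(J_\theta\Delta)_{ij}^2=\|J\Delta\|\fb^2+o(1)\|\Delta\|_2^2$;
\item[(b)] $\|\nabla f\kk(\theta)\|_2\lesssim\eps$ and $-O(\eps)I\preceq\nabla^2f\kk(\theta)\preceq3\kappa I$;
\item[(c)] $\nabla^2f\kk(\theta)[\Delta,\Delta]\ge\kappa_\psi^{-1}\|J\Delta\|\fb^2-o(1)\|\Delta\|_2^2$.
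\end{enumerate}
\end{lemma}
\begin{proof}
We have $(J_\theta-J)\Delta=\Delta_X(Y-Y^*)\T+(X-X^*)\Delta_Y\T$ and $W_{ij}\kk\le W_{ij}+1$. Regularity thus gives $\sum W_{ij}\kk((J_\theta-J)\Delta)_{ij}^2\lesssim\mu\eps^2\|\Delta\|_2^2$. With \eqref{eq:tangent}, this proves (a).

Next,
\begin{equation}\label{eq:entry}
|\phi(m_{ij})-\Phi^*_{ij}|\le|m_{ij}-m_{ij}^*|\le\|x_i-x_i^*\|_2\|y_j\|_2+\|u_i^*\|_2\|v_j-v_j^*\|_2 .
\end{equation}
Entrywise domination by a nonnegative matrix bounds the spectral norm. Also, for any vectors $\xi,\xi'$,
\[
\|W\kk\circ\xi\xi'^{\top}\|\le\|\xi\|_2\|\xi'\|_2+\|W\kk-\mathbf 1_n\mathbf 1_p\T\|\,\|\xi\|_\infty\|\xi'\|_\infty .
\]
Applying this to the two terms of \eqref{eq:entry} and using \eqref{eq:op} gives $\|G\kk\|\lesssim\eps+\nu\sqrt\ell\lesssim\eps$. Now (b) and (c) follow from (a), \eqref{eq:grad} and
\[
\nabla^2f\kk(\theta)[\Delta,\Delta]=\sum W_{ij}\kk\phi'(m_{ij})(J_\theta\Delta)_{ij}^2+2\langle G\kk,\Delta_X\Delta_Y\T\rangle .\qedhere
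\]
\end{proof}

Write $\nabla_k$ for the gradient with respect to the row $\theta_k$.

\begin{lemma}\label{lem:line}
Let $k$ be a line and let $\theta$ be regular.
\begin{enumerate}
\item[(a)] If $\theta$ is a function of data set $k$, then
\[
\|\nabla f(\theta)-\nabla f\kk(\theta)\|_2\lesssim\sqrt\ell\,(\nu_0a+\nu\|\theta-\theta^*\|\ti)\lesssim\nu\sqrt\ell\,a.
\]
\item[(b)] $\nabla_kf\kk(\theta)=\Gamma(\theta_k-\theta_k^*)+O(a\|\theta-\theta^*\|_2)$ for a symmetric $\Gamma$ with $(2\kappa_\psi)^{-1}I\preceq\Gamma\preceq2\kappa I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference in (a) is
\[
\sum_{(i,j)\in k}\big[(W_{ij}-1)\{\phi(m_{ij})-\Phi^*_{ij}\}-Z_{ij}\big]\nabla m_{ij}(\theta).
\]
Apply Lemma~\ref{lem:conc} and \eqref{eq:entry}. For (b), let $k$ be row $i$. By the mean value theorem, there are $w_j\in[\kappa_\psi^{-1},1]$ with
\[
\nabla_kf\kk(\theta)=\sum_jw_j\,y_j\{y_j\T(x_i-x_i^*)+u_i^{*\top}(v_j-v_j^*)\}.
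\]
Take $\Gamma=\sum_jw_jy_jy_j\T$, and bound the rest by Cauchy--Schwarz. For column $j$, use $m_{ij}-m^*_{ij}=u_i\T(v_j-v_j^*)+y_j^{*\top}(x_i-x_i^*)$ and $\Gamma=\sum_iw_iu_iu_i\T$.
\end{proof}

\section{Analysis of the Double-SVD Initialization}\label{app:sp}

\subsection{Two Deterministic Lemmas}
For symmetric matrices $N,N'$ and a function $\chi$ that is Lipschitz on their spectra,
\begin{equation}\label{eq:lip}
\|\chi(N)-\chi(N')\|\fb\le\operatorname{Lip}(\chi)\,\|N-N'\|\fb .
\end{equation}
Indeed, in terms of eigenpairs, the squared left side is $\sum_{i,j}\{\chi(\lambda_i)-\chi(\lambda_j')\}^2\langle\xi_i,\xi_j'\rangle^2$.

Let $\mathcal S_\tau(x)=\operatorname{sign}(x)(|x|-\tau)_+$. For an $n\times p$ matrix $M$, let $\widetilde M=\big(\begin{smallmatrix}0&M\\M\T&0\end{smallmatrix}\big)$ be its dilation, whose coordinates are indexed by lines. Then $\mathcal S_\tau(\widetilde M)$ is the dilation of the matrix $\mathcal S_\tau(M)$ obtained by soft-thresholding the singular values of $M$.

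\begin{lemma}\label{lem:soft}
Let $N$ and $D$ be symmetric with $\|D\|\le w$. Let $P$ be the spectral projector of $N$ onto the eigenvalues of modulus greater than $\tau\ge0$. Then
\[
\|\mathcal S_{\tau+w}(N+D)-\mathcal S_{\tau+w}(N)\|\fb\le2\|PD\|\fb.
\]
\end{lemma}
\begin{proof}
Put $D'=(I-P)D(I-P)$. The matrices $N$ and $N+D'$ commute with $P$ and agree on its range. On its kernel, both have norm at most $\tau+w$. Hence $\mathcal S_{\tau+w}(N+D')=\mathcal S_{\tau+w}(N)$. Now apply \eqref{eq:lip}, noting that $D-D'=PD+(I-P)DP$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $F(M)\in\R^{(n+p)\times r}$ stack the balanced factors of $M$ (with $\omega=1$), rotated to be closest to the stack $F^*$ of $X^*$ and $Y^*$. On a Frobenius ball of constant radius about $X^*Y^{*\top}$, the map $F$ is $O(1)$-Lipschitz in Frobenius norm, and it sends the center to $F^*$.
\end{lemma}
\begin{proof}
Let $\chi(x)=0$ for $x\le1/3$ and $\chi(x)=x$ for $x\ge2/3$, with linear interpolation in between. On a small ball, $\sigma_r(M)\ge2/3$ and $\sigma_{r+1}(M)\le1/3$. So $FF\T=2\chi(\widetilde M)$, which is Lipschitz in $M$ by \eqref{eq:lip}. In particular, $N=F^{*\top}FF\T F^*$ is close to $4\Sigma^2$, so $N\succeq I$. The optimal rotation makes $F^{*\top}F$ symmetric and positive semidefinite, hence equal to $N^{1/2}$. Thus $F=(FF\T)F^*N^{-1/2}$, which is Lipschitz by \eqref{eq:lip} again.
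\end{proof}

\subsection{Proof of Proposition~\ref{prop:sp}}
In natural units, Stage~1 thresholds $A\kk$ at $\lambda=\lambda^{\rm sp}/(\pi\sigma^2s)\asymp\nu^{1/2}\mu^{1/4}\ell^{3r/4}$. Thus
\begin{equation}\label{eq:lambda}
\lambda\ell^{r/2}\asymp\eps,\qquad\nu\ell^{3/2}/\lambda\lesssim\eps .
\end{equation}

\paragraph{Step 1: accuracy.} Since $\|x_i^*\|_2,\|y_j^*\|_2\lesssim a$, we can split the rows into $O(1)$ groups within which $|(x_i^*-x_{i'}^*)\T y_j^*|\le a^2/(2C)$ for all $j$, with $C$ as in \eqref{eq:phi}. In each group fix a row $i'$, and replace $\phi(m^*_{ij})$ by its Taylor polynomial of degree $\lceil2\ell\rceil$ about $m^*_{i'j}$. By \eqref{eq:phi}, the error in each entry is $O(a^2/d)$. Within a group, every column of the resulting matrix $A_0$ is a polynomial of degree $O(\ell)$ in $x_i^*\in\R^r$. Hence $\operatorname{rank}A_0\lesssim\ell^r$ and $\|A_0-\Phi^*\|\fb\lesssim a^2\lesssim\nu$.

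By \eqref{eq:op} and \eqref{eq:lambda}, $\|A\kk-A_0\|\le\lambda$. So $\|\mathcal S_\lambda(A\kk)-A_0\|\le2\lambda$, and Weyl's inequality gives $\operatorname{rank}\mathcal S_\lambda(A\kk)\le\operatorname{rank}A_0$. Therefore
\begin{equation}\label{eq:acc}
\|\mathcal S_\lambda(A\kk)-\Phi^*\|\fb\lesssim\lambda\ell^{r/2}+\nu\lesssim\eps\quad\text{for all }k.
\end{equation}

\paragraph{Step 2: a recursion over the threshold.} Put $q=\lceil\ell\rceil$, $w=\lambda/(2q)$ and
\[
\alpha(\tau)=\max_k\|\mathcal S_\tau(\widetilde A\kk)-\mathcal S_\tau(\widetilde A)\|\fb .
\]
Fix a line $k$ and $\tau\in\{0,2w,\dots,\lambda-2w\}$. Let $P$ be the spectral projector of $\widetilde A\kk$ onto the eigenvalues of modulus greater than $\tau+w$. We first bound the columns of $P$.

Let $k'$ be any line and $e_{k'}$ its coordinate vector. Let $\bar e$ be the average of the coordinate vectors of all lines parallel to $k'$, and put $\xi=e_{k'}-\bar e$. Then $\|\bar e\|_2\lesssim a$ and $\|\xi\|_2\le1$. We have $|\Phi^*_{ij}-\Phi^*_{i'j}|\lesssim a\|y_j^*\|_2$ and $|\Phi^*_{ij}-\Phi^*_{ij'}|\lesssim a\|u_i^*\|_2$, so parallel lines of $\Phi^*$ differ by $O(a)$ in Euclidean norm. Since $A^{(k')}=\Phi^*$ on line $k'$,
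\[
\|\widetilde A^{(k')}\xi\|_2\le\|\widetilde\Phi^*\xi\|_2+\|A^{(k')}-\Phi^*\|\,\|\bar e\|_2\lesssim a.
\]
Using $|\mathcal S_\tau(x)|\le|x|$, we obtain
\[
w\|P\xi\|_2\le\|\mathcal S_\tau(\widetilde A\kk)\xi\|_2\le\|\mathcal S_\tau(\widetilde A^{(k')})\xi\|_2+2\alpha(\tau)\lesssim a+\alpha(\tau).
\]
As $w\le1$, it follows that $b:=\max_{k'}\|Pe_{k'}\|_2\lesssim\{a+\alpha(\tau)\}/w$.

Now $D=\widetilde A-\widetilde A\kk=e_kg\T+ge_k\T$, where $g$ holds line $k$ of $A-\Phi^*$. By \eqref{eq:op} and \eqref{eq:lambda}, $\|D\|=\|g\|_2\lesssim\nu\sqrt\ell\lesssim\eps w$. Since $P$ is a function of data set $k$, Lemma~\ref{lem:conc} gives $\|Pg\|_2\lesssim\nu\sqrt\ell\,b$. Hence $\|PD\|\fb\le b\|g\|_2+\|Pg\|_2\lesssim\eps wb$. Lemma~\ref{lem:soft} yields
\[
\alpha(\tau+2w)\le C\eps\{a+\alpha(\tau)\}.
\]
Start from $\alpha(0)\le1$ and iterate $q$ times. Since $\eps=o(1)$, we have $(C\eps)^{q-1}\le1/d\le a$, and so
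\begin{equation}\label{eq:alpha}
\alpha(\lambda)\le2C\eps a+(C\eps)^q\lesssim\eps a .
\end{equation}

\paragraph{Step 3: the remaining operations.} Clipping followed by $\phi^{-1}$ is $\kappa_\psi$-Lipschitz and sends $\Phi^*$ to $m^*$. The map $m\mapsto(m\T\one,(I-\one\one\T)m)$ is an isometry and sends $m^*$ to $(z^*,X^*Y^{*\top})$. The factorization is covered by Lemma~\ref{lem:factor}. Trimming is a projection onto a convex set containing $\theta^*$. The composite map is thus $O(1)$-Lipschitz near $\Phi^*$ and sends $\Phi^*$ to $\theta^*$. So \eqref{eq:acc} and \eqref{eq:alpha} give the first and third conditions of stability, and trimming gives the second. \qed

\section{Unilateral Refinement Analysis}\label{app:ur}

\begin{proof}[Proof of Proposition~\ref{prop:ur}]
Let $(X\kk,V\kk)$ be the input. We treat the minimizer $\hat X\kk$ of $f\kk(\cdot,V\kk)$. The argument for $\hat V\kk$ is the same, with columns in place of rows and $u_i\kk$ in place of $y_j\kk$.

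The problem separates over rows. In row $i$, the Hessian is at least $\kappa_\psi^{-1}\sum_jW_{ij}\kk y_j\kk y_j^{(k)\top}$ throughout the closed convex set on which $\phi$ is defined. By Lemmas~\ref{lem:reg} and~\ref{lem:geo}(a), with $\Delta$ supported on row $i$, this is at least $(2\kappa_\psi)^{-1}I$. The minimizer over that set therefore exists and is unique. For any feasible $X$, strong convexity gives
\begin{equation}\label{eq:sc}
\|\hat x_i\kk-x_i\|_2\le2\kappa_\psi\|\nabla_{x_i}f\kk(X,V\kk)\|_2 .
\end{equation}

\emph{Accuracy.} Take $X=X^*$. Summing squares and using Lemma~\ref{lem:geo}(b) gives $\|\hat X\kk-X^*\|\fb\lesssim\eps$. Now let $k'$ be row $i$. In $\nabla_{k'}f\kk(X^*,V\kk)$, replace $f\kk$ by $f$, then $V\kk$ by $V^{(k')}$, and then $f$ by $f^{(k')}$. The first and third changes cost $O(\nu\sqrt\ell\,a)$ by Lemma~\ref{lem:line}(a). The second costs $O(\eps a)$ by Lemma~\ref{lem:geo}(b) and stability. What remains is $O(\eps a)$ by Lemma~\ref{lem:line}(b). Thus
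\[
\|\hat X\kk-X^*\|\ti\lesssim\eps a.
\]
It follows that $(\hat X\kk,V\kk)$ is regular and that $\hat X\kk$ is an interior critical point. By convexity, it remains the unique minimizer if $\Psi$ is given a domain larger than $\mathcal D$.

\emph{Coupling.} Apply \eqref{eq:sc} on data set $0$ with $X=\hat X\kk$. Lemmas~\ref{lem:geo}(b) and~\ref{lem:line}(a) give
\[
\|\hat X^{(0)}-\hat X\kk\|\fb\lesssim\|\nabla_Xf(\hat X\kk,V^{(0)})-\nabla_Xf\kk(\hat X\kk,V\kk)\|\fb\lesssim\eps a .
\]

\emph{Rebalancing.} The matrices $M\kk=(I-\one\one\T)\hat X\kk\hat Y^{(k)\top}$ are, in Frobenius norm, within $O(\eps)$ of $X^*Y^{*\top}$ and within $O(\eps a)$ of $M^{(0)}$. Lemma~\ref{lem:factor} gives the first and third conditions of stability. The rows of $\hat X\kk$ and $\hat V\kk$ are within $o(a)$ of the true rows, so each line of $M\kk$ has norm at most a structural constant times $a$. If $M\kk=PDQ\T$ is its rank-$r$ SVD, the balanced factors are $M\kk QD^{-1/2}$ and $M^{(k)\top}PD^{-1/2}$, with $D\succeq I/2$. Hence their rows, like the entries of $\hat z\kk$, are at most $K_1a$ for a structural constant $K_1$ that does not depend on $K_0$. We take $K_0\ge K_1$. The new factors are centered and balanced by construction.
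\end{proof}

\section{Gradient Descent from a Stable Initialization}\label{app:gd}

\subsection{The Direction of the Gradient}

\begin{lemma}\label{lem:dir}
Let $\theta$ and $\theta'$ be regular, and let $g=\nabla L\kk(\theta)$. Then
\[
\gamma\|\one\T X\|_2\lesssim\|g\|_2,\qquad\|X\T g_X-g_Y\T Y\|\fb\lesssim\|g\|_2^2/\gamma,\qquad\nabla^2L\kk(\theta')[g,g]\ge3c_1\|g\|_2^2,
\]
where $c_1>0$ depends only on the bounds for $\kappa$ and $\kappa_\psi$.
\end{lemma}
\begin{proof}
By \eqref{eq:grad}, $U\T g_X-g_V\T Y=2\gamma U\T\one\one\T X$. The first row of this identity reads $\one\T g_X-g_z\T Y=2\gamma\one\T X$, which gives the first claim. The other rows give
\[
\|X\T g_X-g_Y\T Y\|\fb=2\gamma\|\one\T X\|_2^2 .
\]
This proves the second claim. Since $\|\one\T X\|_2\le\|\theta-\theta^*\|_2\lesssim\eps$, it also gives $\|X^{*\top}g_X-g_Y\T Y^*\|\fb\lesssim\eps\|g\|_2$.

Put $Q=\Sigma^{-1}X^{*\top}g_X$, and let $g'$ have $(X,z,Y)$-components $(X^*Q,0,-Y^*Q\T)$. Then $Jg'=0$ and $X^{*\top}(g-g')_X=0$. By \eqref{eq:gauge},
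\[
\|g-g'\|_2\lesssim\|Jg\|\fb+\|\one\T g_X\|_2.
\]
On the other hand, $\langle g,g'\rangle=\langle X^{*\top}g_X-g_Y\T Y^*,Q\rangle=o(1)\|g\|_2^2$, so $\|g\|_2\le2\|g-g'\|_2$. The third claim now follows from Lemma~\ref{lem:geo}(c), because the penalty adds $2\gamma\|\one\T g_X\|_2^2$ to the quadratic form.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gd}}
Write $\theta^{t,(k)}$ for the iterates and $g^{t,(k)}=\nabla L\kk(\theta^{t,(k)})$. For a large constant $K$, we prove by induction on $t\le t_0$ that
\begin{equation}\label{eq:ind}
(\theta^{t,(k)})_k\text{ is $K$-stable},\qquad\|g^{t,(k)}\|_2\le(1-c_1h)^t\|g^{0,(k)}\|_2\quad\text{for all }k.
\end{equation}
During the induction, only constants written $C_K$ depend on $K$. The penalty has zero gradient at time $0$, so $\|g^{0,(k)}\|_2\lesssim\eps$ by Lemma~\ref{lem:geo}(b). Suppose that \eqref{eq:ind} holds up to time $t<t_0$. By Lemmas~\ref{lem:reg} and~\ref{lem:geo}(b), the average $H$ of $\nabla^2L\kk$ over a segment joining two members of $K$-stable families satisfies
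\begin{equation}\label{eq:H}
-C_K\eps I\preceq H\preceq(3\kappa+2\gamma)I\preceq h^{-1}I .
\end{equation}

\paragraph{Step 1: distance to the truth.} The path up to time $t+1$ has length $h\sum_{t'\le t}\|g^{t',(k)}\|_2\lesssim\eps$. This gives the first condition of stability for large $K$.

\paragraph{Step 2: coupling.} Let $D_{t'}=\theta^{t',(0)}-\theta^{t',(k)}$. For $t'\le t$,
\[
D_{t'+1}=(I-hH)D_{t'}-h(\nabla f-\nabla f\kk)(\theta^{t',(k)}),
\]
where $\|I-hH\|\le1+C_K\eps h$ by \eqref{eq:H}. Lemma~\ref{lem:line}(a) and $ht_0\lesssim\ell$ give
\[
\|D_{t+1}\|_2\le e^{C_K\eps\ell}\big(\|D_0\|_2+C_K\nu\ell^{3/2}a\big)\le2\|D_0\|_2+\eps a,
\]
since $\eps\ell=o(1)$ and $\nu\ell^{3/2}=o(\eps)$. This gives the third condition for large $K$.

\paragraph{Step 3: rows.} By Lemma~\ref{lem:dir}, each row of the penalty gradient has norm at most $2\gamma\|\one\T X\|_2/\sqrt n\le C_K\eps a$. In Lemma~\ref{lem:line}(b) we have $\|I-h\Gamma\|\le1$. Hence, for every line $k$ and $t'\le t$,
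\[
\|\theta_k^{t'+1,(k)}-\theta_k^*\|_2\le\|\theta_k^{t',(k)}-\theta_k^*\|_2+C_Kh\eps a .
\]
The increments sum to at most $C_K\eps\ell a=o(a)$. By Step~2, row $k$ of every other member of the family is within $o(a)$ of $\theta_k^{t+1,(k)}$. All rows at time $t+1$ therefore have norm at most
\[
\max_k\|\theta^{0,(k)}\|\ti+2\|\theta^*\|\ti+o(a).
\]
This bound does not involve $K$ or $t$. It shows that the gradient stage raises the row constant once, by a structural amount, and we understand $K_0$ in the conclusion to include this increase. In the pipeline, the initial rows are at most $K_1a$ by Appendix~\ref{app:ur}, so a single structural $K_0$ with $K_0a\ge(K_1+1)a+2\|\theta^*\|\ti$ serves throughout.

\paragraph{Step 4: the gradient.} The family at time $t+1$ is now $K$-stable. Dropping the index $k$, we have $g^{t+1}=(I-hH)g^t$, where $H$ satisfies \eqref{eq:H}. For $x\in[-C_K\eps h,1]$, one has $(1-x)^2\le1-x+2C_K\eps h$. So Lemma~\ref{lem:dir} gives
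\[
\|g^{t+1}\|_2^2\le(1-3c_1h+2C_K\eps h)\|g^t\|_2^2\le(1-c_1h)^2\|g^t\|_2^2 .
\]
This closes the induction.

\paragraph{Step 5: the final iterate.} Since $ht_0\ge c_t\ell-1$, we get $\|g^{t_0,(k)}\|_2\le d^{-2}$ for large $c_t$. With the first bound of Lemma~\ref{lem:dir}, this proves \eqref{eq:stat}. Finally, put $Q=X\T g_X-g_Y\T Y$. One step changes $X\T X-Y\T Y$ by
\[
-h(Q+Q\T)+h^2(g_X\T g_X-g_Y\T g_Y).
\]
This is $O(h^2\|g\|_2^2)$, by Lemma~\ref{lem:dir} and $h\asymp1/\gamma$. Summing the geometric series gives $\operatorname{imb}\lesssim h\eps^2\asymp\eps^2/\gamma$. \qed

\subsection{Proof of Proposition~\ref{prop:lin}}
By \eqref{eq:scales}, $d^{-2}\lesssim a\nu\nu_0$. All errors of order $d^{-2}$ below are therefore absorbed.

\paragraph{Step 1: removing the invariance.} Put $T_k=(X^{*\top}X\kk)^{-1}\Sigma=I+O(\eps)$, and define
\[
\hat\theta\kk=(X\kk T_k,\ z\kk,\ Y\kk T_k^{-\top}),\qquad\Delta\kk=\hat\theta\kk-\theta^*,\qquad\Delta=\Delta^{(0)}.
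\]
Each row has moved by $O(\eps a)$, so $\hat\theta\kk$ is regular. It is a function of data set $k$. The matrix $m$ is unchanged, so $\hat\theta\kk$ still satisfies \eqref{eq:stat}, by \eqref{eq:grad}. Moreover, $X^{*\top}\Delta_X\kk=0$. Thus, with
\[
\mathcal P(\theta)=\tfrac12\|U^{*\top}(X-X^*)\|\fb^2,
\]
the gradient of $f\kk+\mathcal P$ at $\hat\theta\kk$ is $O(d^{-2})$. By Lemma~\ref{lem:geo}(c) and \eqref{eq:gauge}, this function is strongly convex on the regular set, with modulus bounded below by a constant.

\paragraph{Step 2: sharp rates.} Strong convexity and \eqref{eq:op} give
\[
\|\Delta\kk\|_2\lesssim\|\nabla f\kk(\theta^*)\|_2+d^{-2}\lesssim\nu_0\sqrt\ell.
\]
Lemma~\ref{lem:line}(b) then gives $\|\Delta_k\kk\|_2\lesssim a\nu_0\sqrt\ell$ for every line $k$. Put $\delta=\max_k\|\Delta\kk\|\ti$ and $D=\max_k\|\Delta\kk-\Delta\|_2$. We have just shown that $\delta\le2D+O(a\nu_0\sqrt\ell)$. Strong convexity of $f+\mathcal P$, and Lemma~\ref{lem:line}(a) at $\hat\theta\kk$, give $D\lesssim a\nu_0\sqrt\ell+\nu\sqrt\ell\,\delta$. Since $\nu\sqrt\ell=o(1)$,
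\begin{equation}\label{eq:delta}
\delta+D\lesssim a\nu_0\sqrt\ell .
\end{equation}

\paragraph{Step 3: a linear equation with deterministic coefficients.} With derivatives of $m$ taken at $\theta^*$,
\[
\nabla^2f(\theta^*)=\sum_{i,j}\big\{W_{ij}\phi'(m^*_{ij})\nabla m_{ij}\nabla m_{ij}\T-Z_{ij}\nabla^2m_{ij}\big\}.
\]
Let $\bar H$ be its expectation, and let $N_k$ be block row $k$ of $\nabla^2f(\theta^*)-\bar H$. Only entries on line $k$ contribute to $N_k$. Lemma~\ref{lem:conc} gives
\[
\|N_k\|\lesssim\nu\sqrt\ell,\qquad\|N_k\Delta\kk\|_2\lesssim\nu\sqrt\ell\,\delta.
\]
For the first bound we use $b\asymp a^2$ in the $W$-sum and $b\asymp1$ in the $Z$-sum. For the second, these values are multiplied by $\|\Delta\kk\|\ti$. Hence $\|N_k\Delta\|_2\lesssim\nu\sqrt\ell\,(\delta+D)$.

Now expand $\nabla_kf(\hat\theta^{(0)})=O(d^{-2})$ about $\theta^*$, using \eqref{eq:grad}. The terms containing $Z$ are affine in $\theta$. Since $|\phi''|\lesssim a^{-2}$, the functions $\{\phi(m_{ij})-\Phi^*_{ij}\}y_j$ and $\{\phi(m_{ij})-\Phi^*_{ij}\}u_i$ of $(x_i,v_j)$ have second derivatives $O(a)$ on the regular set. Lines of $W$ have sum $O(d)$, so the Taylor remainder is $O(da\delta^2)$. By \eqref{eq:delta}, for every line $k$,
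\begin{equation}\label{eq:lineq}
\|(\bar H\Delta-S)_k\|_2\lesssim\nu\sqrt\ell\,(\delta+D)+da\delta^2+d^{-2}\lesssim\mu a\nu\nu_0\ell=\beta/\sqrt d .
\end{equation}

\paragraph{Step 4: fixed linear functionals are small.} By \eqref{eq:gauge}, the deterministic matrix $H_+=\bar H+\nabla^2\mathcal P$ has $\|H_+^{-1}\|\lesssim1$. By \eqref{eq:lineq} and $\nabla^2\mathcal P\,\Delta=O(d^{-2})$, we have $\|\Delta-H_+^{-1}S\|_2\lesssim\beta$. For a deterministic unit vector $\xi$,
\[
\langle\xi,H_+^{-1}S\rangle=\sum_{i,j}Z_{ij}(JH_+^{-1}\xi)_{ij}.
\]
The coefficients are $O(a)$, and their squares sum to $O(1)\lesssim da^2$. By Lemma~\ref{lem:conc}, the sum is $O(a\nu_0\sqrt\ell)$. This is $O(\beta)$, because $a\lesssim\nu$. Thus, for any list of $O(d)$ deterministic vectors $\xi$,
\begin{equation}\label{eq:func}
|\langle\xi,\Delta\rangle|\lesssim\beta\|\xi\|_2 .
\end{equation}

\paragraph{Step 5: the expansion.} If $k$ is row $i$, then
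\[
(\bar H\Delta)_k=\bar H_{kk}\Delta_k+\sum_j\phi'(m^*_{ij})\,y_j^*\,u_i^{*\top}\Delta_{v_j}.
\]
Each coordinate of the last sum is $\langle\xi,\Delta\rangle$ for a deterministic $\xi$ with $\|\xi\|_2\le\|u_i^*\|_2\|Y^*\|\fb\lesssim a$. The sum is therefore $O(a\beta)$, by \eqref{eq:func}. For column $j$, the corresponding sum is $\sum_i\phi'(m^*_{ij})u_i^*y_j^{*\top}\Delta_{x_i}$, and the same bound holds.

Also $\bar H_{kk}\succeq\kappa_\psi^{-1}I$ and $\|H_k-\bar H_{kk}\|\le\|N_k\|\lesssim\nu\sqrt\ell$. So $\|H_k^{-1}\|\lesssim1$, and replacing $\bar H_{kk}\Delta_k$ by $H_k\Delta_k$ costs $O(\nu\sqrt\ell\,\delta)$. Now \eqref{eq:lineq} gives
\begin{equation}\label{eq:exp}
\|\Delta_k-H_k^{-1}S_k\|_2\lesssim a\beta .
\end{equation}
Lemma~\ref{lem:conc} with $b\asymp a$ gives $\|H_k^{-1}S_k\|_2\lesssim a\nu_0\sqrt\ell$.

\paragraph{Step 6: back to the orthogonal alignment.} Let $F$ stack $X$ and $Y$. Both $F$ and $FO$ are within $O(\eps)$ of $F^*$, so $\|O-I\|\lesssim\eps$. Write $\hat\theta^{(0)}=(\hat X,z,\hat Y)$ and $Q=T_0^{-1}O=I+\Xi$. Then $\|\Xi\|\lesssim\eps$, and
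\[
XO=\hat XQ,\qquad YO=\hat YQ^{-\top}.
\]
We have $X^{*\top}\Delta_X=0$ and $\|\Delta\|_2^2\lesssim\beta$, and \eqref{eq:func} gives $Y^{*\top}\Delta_Y=O(\beta)$. So each of $X^{*\top}\hat X$, $\hat X\T\hat X$, $Y^{*\top}\hat Y$ and $\hat Y\T\hat Y$ equals $\Sigma+O(\beta)$.

The matrix $Q\T\hat X\T\hat XQ-Q^{-1}\hat Y\T\hat YQ^{-\top}$ has Frobenius norm $\operatorname{imb}(\theta^{(0)})$. The matrix $X^{*\top}\hat XQ+Y^{*\top}\hat YQ^{-\top}=F^{*\top}FO$ is symmetric, by optimality of $O$. Expanding these two facts in $\Xi$ gives
\begin{align*}
\Sigma(\Xi+\Xi\T)+(\Xi+\Xi\T)\Sigma&=O\big(\beta+\|\Xi\|^2+\operatorname{imb}(\theta^{(0)})\big),\\
\Sigma(\Xi-\Xi\T)+(\Xi-\Xi\T)\Sigma&=O\big(\beta+\|\Xi\|^2\big).
\end{align*}
Add the two lines and use $\langle\Sigma\Xi+\Xi\Sigma,\Xi\rangle\ge2\|\Xi\|\fb^2$. Since $\|\Xi\|=o(1)$, we obtain $\|\Xi\|\fb\lesssim\beta+\operatorname{imb}(\theta^{(0)})$. Finally, $\|\theta^O-\hat\theta^{(0)}\|\ti\lesssim a\|\Xi\|$ and $\|\theta^O-\hat\theta^{(0)}\|_2\lesssim\|\Xi\|$. Together with \eqref{eq:exp}, Step~2 and $\beta\lesssim\nu_0$, this proves the proposition. \qed

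\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:HG}}

Apply Propositions~\ref{prop:sp}, \ref{prop:ur}, \ref{prop:gd} and~\ref{prop:lin} in this order. Undoing the change of variables gives $\mathsf{Err}=\sqrt s\,(\theta^O-\theta^*)$ and $\mathsf{Lin}_k=\sqrt s\,H_k^{-1}S_k$. The theorem follows from the identities
\[
\frac{\sqrt s\,\nu_0}{\sqrt d}=\frac1{\sigma\sqrt{\pi s}},\qquad a\Big(\beta+\frac{\eps^2}\gamma\Big)=\frac{\nu_0}{\sqrt d}\,\mathcal R .
\]
For the corollary, note that $\sigma^2\sqrt{\bar\sigma s}\,(\pi/d)^{1/4}=\sigma\bar\sigma\nu^{-1/2}$. By Assumption~\ref{as:3}, its hypothesis gives $c_\perp\gtrsim\sigma\bar\sigma\mu^{7/2}\ell^{5r/2+9/2}$. Also $\mu^2\nu\ell\lesssim\ell^{-5r/2-2}$. Hence $\mathcal R\lesssim\ell^{-9/2}$, and the three bounds follow because $1/\sigma\le\sigma/\underline c_\psi$. \qed

\end{document}
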